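\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qp}{\Q_p}
\renewcommand{\O}{\mathcal O}
\newcommand{\oB}{\overline B}
\newcommand{\oU}{\overline U}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sect}{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ind}{\operatorname{c-Ind}}

\theoremstyle{plain}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Liouville theorem for $p$-adic Hecke eigenfunctions}
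\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a split simply connected simple group over a $p$-adic field and let $\rho$ be an irreducible locally algebraic
  principal series of $G$ with $p$-adic coefficients. A conjecture of Schneider--Teitelbaum and Breuil--Schneider predicts when
  $\rho$ has bounded matrix coefficients. We prove the complementary lower bound, in all ranks and all weights: the
  coefficients of a non-zero linear form cannot tend to zero both in a direction of the Weyl chamber and in its opposite.
  The same inequality relates any Iwahori-spherical representation to its Iwahori--Matsumoto dual. When $\rho$ has an invariant
  norm we obtain a maximum principle, which shows that its universal unitary completion is already determined by a maximal
  unipotent subgroup and one element of the torus. Finally we show that coefficients vanishing $p$-adically at infinity only
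  occur in the discrete series, and that they do occur for the Steinberg representation in every non-trivial weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

Fix a finite extension $F/\qp$, with integers $\O$, uniformiser $\varpi$ and residue cardinality $q$. Let $G$ be a split, simply
connected, almost simple group over $\O$, with split maximal torus $T$, opposite Borel subgroups $B = TU$ and $\oB = T\oU$, and
Weyl group $W$. The same letters denote the groups of $F$-points, and $K = G(\O)$. We write $X_+$ for the set of dominant
coweights. For $\lambda \in X_+$ we put $t_\lambda = \lambda(\varpi)$ and $\lambda^* = -w_0\lambda$, where $w_0 \in W$ is the
longest element.

Our coefficient field is a finite extension $E/\qp$ that receives all $[F:\qp]$ embeddings of $F$. Its absolute value is
$|\cdot|$ and its ring of integers is $\O_E$. Throughout, $V = \bigotimes_{\sigma : F \to E} V_\sigma$, where $V_\sigma$ is an
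irreducible algebraic representation of $G \times_{F,\sigma} E$. If $\pi$ is an irreducible smooth representation of $G$
over $E$, then the locally algebraic representation $\rho = \pi \otimes V$ is irreducible \cite{Prasad}.

Let $f$ be an arbitrary linear form on $\rho$; no smoothness or continuity is assumed. We measure its matrix coefficients on
the double coset $Kt_\lambda K$ by
\begin{equation*}
  m_{f,\Sigma}(\lambda) = \max \{ |f(k t_\lambda v)| : k \in K,\ v \in \Sigma\},
\end{equation*}
where $\Sigma \subset \rho$ is a finite set.

\begin{df}\label{df:pair}
  A pair $(\pi,\pi')$ of irreducible smooth representations of $G$ is \emph{complementary} in either of the following cases.
  \begin{enumerate}
  \item $\pi = \Ind_B^G \chi$ and $\pi' = \Ind_{\oB}^G \chi^{-1}$ (unnormalised induction), for a smooth character
    $\chi : T \to E^\times$.
  \item $\pi$ has a non-zero Iwahori-fixed vector, and $\pi'$ is the Iwahori--Matsumoto dual of the contragredient of $\pi$
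    (see \S\ref{sec:harmonic}).
  \end{enumerate}
  We then put $\rho = \pi \otimes V$ and $\rho' = \pi' \otimes V^*$.
\end{df}

For instance, the Steinberg representation $\St$ and the trivial representation are complementary.

\begin{thm}\label{thm:main}
  Let $(\pi,\pi')$ be complementary, and let $f$ and $f'$ be non-zero linear forms on $\rho$ and $\rho'$. Then there are finite sets
  $\Sigma \subset \rho$ and $\Sigma' \subset \rho'$ such that
  \begin{equation*}
    m_{f,\Sigma}(\lambda)\, m_{f',\Sigma'}(\lambda) \ge 1 \qquad \text{for all $\lambda \in X_+$.}
  \end{equation*}
\end{thm}

\begin{coroll}\label{cor:liouville}
  Let $\pi$ be an irreducible principal series and let $f$ be a non-zero linear form on $\rho = \pi \otimes V$. Then there is a
  finite set $\Sigma \subset \rho$ such that
  \begin{equation*}
    m_{f,\Sigma}(\lambda)\, m_{f,\Sigma}(\lambda^*) \ge 1 \qquad \text{for all $\lambda \in X_+$.}
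  \end{equation*}
  In particular, if $-1 \in W$ then $m_{f,\Sigma}(\lambda) \ge 1$ for all $\lambda \in X_+$.
\end{coroll}

There is no restriction on $p$, on $F$, on the weight $V$, or on the valuations of the inducing character. When $\pi$ has a
spherical vector $v_0$, the form $f$ is determined by the function $gK \mapsto f(gv_0 \otimes {-})$, which is a $V^*$-valued
eigenfunction of the spherical Hecke algebra on $G/K$. The corollary is then a Liouville theorem for such eigenfunctions.

\subsection{Comparison with the classical theory}

Over $\C$ the smooth matrix coefficients of a unitary principal series tend to zero at infinity, so
Corollary~\ref{cor:liouville} has no literal complex analogue. The difference appears in one step of the proof. We construct a
non-zero vector $\omega \in \rho \otimes \rho'$ which, for each $\lambda \in X_+$, is the sum of $q^{\ell(t_\lambda)}$ of its own
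translates $kt_\lambda \omega$ with $k \in K$. Over $\C$ the triangle inequality gives a lower bound of size
$q^{-\ell(t_\lambda)}$. Over $E$ the number of terms does not matter.

In other words, $\rho \otimes \rho'$ contains an ordinary vector even if neither factor does.

\subsection{Comparison with the conjecture of Schneider--Teitelbaum}

Schneider and Teitelbaum \cite{ST} identified the $p$-adic completion of the Hecke algebra of $\ind_K^G V$ with the ring of
functions on an affinoid. Herzig \cite{Herzig} proved a Satake isomorphism modulo $p$ and compared it with theirs. It is
conjectured in \cite{ST} and \cite{BS} that the specialisation of $\ind_K^G V$ at any point of the affinoid has a non-zero
unitary completion. Equivalently, there should be a non-zero linear form with bounded coefficients.

\emph{We do not prove this conjecture.} Our results give lower bounds for all linear forms, whereas the conjecture asks for an
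upper bound for one of them. Corollary~\ref{cor:liouville} shows that the conjectured bound is the best possible. The next theorem
describes the completion whenever a norm exists.

\begin{thm}\label{thm:maximum}
  Let $(\pi,\pi')$ be complementary and suppose that $\rho'$ has a $G$-invariant norm. \textup{(}For a principal series it is
  equivalent to suppose this of $\rho$.\textup{)} Then there is a non-zero finitely generated $\O_E$-submodule
  $\Lambda \subset \rho$ with the following properties, where $L = \O_E[G]\Lambda$ and $L_\mu = \O_E[K] t_\mu \Lambda$.
  \begin{enumerate}
  \item $L_\mu \subset L_{\mu + \mu'}$ for all $\mu$, $\mu' \in X_+$.
  \item If $\lambda \in X_+$ is regular, then $L = \bigcup_{n \ge 0} L_{n\lambda}$.
  \item If $\lambda \in X_+$ is regular, then $L = \sum_{n \ge N} \O_E[U] t_\lambda^n \Lambda$ for every $N \in \Z$.
  \end{enumerate}
\end{thm}

Part (1) is a maximum principle: if $\Sigma$ generates $\Lambda$, then $m_{f,\Sigma}(\mu) \le m_{f,\Sigma}(\mu+\mu')$ for every
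linear form $f$.

\begin{coroll}\label{cor:one-direction}
  Keep the hypotheses of Theorem~\ref{thm:maximum} and let $\lambda \in X_+$ be regular.
  \begin{enumerate}
  \item Let $f$ be a linear form on $\rho$. If the coefficients $g \mapsto f(gv)$, $v \in \rho$, are all bounded on
    $\bigcup_{n \ge 0} K t_\lambda^n$, then they are all bounded on $G$.
  \item Every seminorm on $\rho$ that is invariant under $U$ and $t_\lambda$ is bounded above by a $G$-invariant seminorm. Thus
    $\rho$ has the same universal unitary completion for $G$ as for $U \rtimes t_\lambda^\Z$.
  \end{enumerate}
\end{coroll}

With $B$ in place of $U \rtimes t_\lambda^\Z$, part (2) would follow at once from the compactness of $B\backslash G$. When the
rank is at least two, $U \rtimes t_\lambda^\Z$ is not cocompact.

\subsection{Coefficients that vanish at infinity}

We say that a linear form $f$ on $\pi \otimes V$ \emph{vanishes at infinity} if for every vector $v$ we have $f(gv) \to 0$ as
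$g$ leaves the compact subsets of $G$. Supercuspidal representations obviously have non-zero forms of this kind.

\begin{thm}\label{thm:discrete}\
  \begin{enumerate}
  \item Let $\pi$ be an absolutely irreducible smooth representation. If some non-zero linear form on $\pi \otimes V$ vanishes
    at infinity, then $\pi \otimes_{E,\iota} \C$ is square-integrable for every field embedding $\iota : E \to \C$.
  \item Some non-zero linear form on $\St \otimes V$ vanishes at infinity if and only if $V$ is non-trivial.
  \end{enumerate}
\end{thm}

\subsection{Example: $G = \SL_n$}

In this case $\St$ is the only square-integrable subquotient of a principal series. So Theorem~\ref{thm:discrete} gives a complete
answer for absolutely irreducible subquotients $\pi$ of principal series: $\pi \otimes V$ has a non-zero form that vanishes at
infinity precisely when $\pi = \St$ and $V \ne 1$.

For $n = 2$ and unramified $\pi$, the idea behind Theorem~\ref{thm:main} is familiar. Let $\varphi$ and $\varphi'$ be eigenfunctions
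of the adjacency operator on the tree, with the same eigenvalue and with values in $V^*$ and $V$. Their Wronskian
\begin{equation*}
  (x,y) \mapsto \langle \varphi(x), \varphi'(y) \rangle - \langle \varphi(y), \varphi'(x) \rangle
\end{equation*}
is a harmonic function on oriented edges. A non-zero harmonic function cannot tend to zero $p$-adically, since its value on an
edge is the sum of its values on the succeeding edges.

\subsection{Previous work}

Earlier work has concentrated on the existence of invariant norms. For $\GL_2(\qp)$ we mention Berger--Breuil \cite{BB}. Local
methods for small weights are due to Vign\'eras \cite{Vigneras} and Gro\ss e-Kl\"onne \cite{GK}, and global methods to
Sorensen \cite{Sorensen} and Caraiani--Emerton--Gee--Geraghty--Pa\v sk\=unas--Shin \cite{CEGGPS}. See also the recent paper of
Pyvovarov \cite{Pyvovarov}. Ophir and de Shalit \cite{OdS} showed that the Fourier transform on $F$ is as discontinuous as possible
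for the $p$-adic sup norm, which indicates why direct estimates for intertwining operators are hard to obtain.

Most of our tools are classical. Harmonic functions on chambers and their relation to $\St$ go back to Borel--Serre
\cite{BorelSerre} and Borel \cite{Borel}. The use of the open orbit in a tensor product of two principal series is standard in
the theory of trilinear forms \cite{PrasadTri}. For $\GL_2$, Teitelbaum \cite{Teitelbaum} used bounded harmonic cocycles to study
the twists of $\St$ by algebraic representations. The last step in the proof of Theorem~\ref{thm:discrete}(1) is the limit
multiplicity argument of DeGeorge--Wallach \cite{DW}. To our knowledge the $p$-adic consequences drawn here are new.

\subsection{Algebraic modular forms}

Suppose that $G$ is a $p$-adic factor of a group over a totally real field that is compact at infinity. If $\pi \otimes V$ occurs
in a space of algebraic modular forms, it inherits an invariant norm from the sup norm. Theorem~\ref{thm:maximum} and
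Corollary~\ref{cor:one-direction} therefore apply to every irreducible principal series that occurs there, whatever its slopes.
Conversely, the proof of Theorem~\ref{thm:discrete}(1) shows that a form vanishing at infinity forces $\pi$ to account for a
positive proportion of the algebraic modular forms of weight $V$ as the tame level grows.

\subsection{Organisation of the paper}

The theorems are proved in Section~\ref{sec:proofs}. The three facts about the building that we need are stated and proved in
Section~\ref{sec:buildings}.

\section{Proofs}\label{sec:proofs}

\subsection{Harmonic vectors}\label{sec:harmonic}

Let $I \subset K$ be the Iwahori subgroup specified in Section~\ref{sec:buildings}. Let $\Waff = N_G(T)/T(\O)$ be the affine
Weyl group, with simple reflections $S$ and length function $\ell$. For $s \in S$ we have the parahoric subgroup
$I_s = I \sqcup IsI$.

\begin{df}
  A vector $\omega$ in a representation of $G$ is \emph{harmonic} if it is fixed by $I$ and $\sum_{k \in I_s/I} k\omega = 0$
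  for all $s \in S$.
\end{df}

We recall the duality in Definition~\ref{df:pair}(2). The functor $\pi \mapsto \pi^I$ is a bijection from the irreducible
smooth representations with $\pi^I \ne 0$ to the simple modules of the Iwahori--Hecke algebra \cite{Borel}. As $G$ is simply
connected, this algebra is generated by the idempotents $e_s$, $s \in S$, where $e_s$ is the average over $I_s$. It has an
anti-automorphism that fixes each $e_s$. It also has an automorphism that sends each $e_s$ to $1-e_s$, the Iwahori--Matsumoto
involution. The representation $\pi'$ is characterised by
\begin{equation}\label{eq:IM}
  (\pi')^I = (\pi^I)^*, \quad \text{with $e_s$ acting as the transpose of $1-e_s$.}
\end{equation}

\begin{prop}\label{prop:harmonic}
  If $(\pi,\pi')$ is complementary, then $\rho \otimes \rho'$, with the diagonal action of $G$, contains a non-zero harmonic vector.
\end{prop}

\begin{proof}
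  As $V \otimes V^*$ has a non-zero $G$-invariant vector, it is enough to find a non-zero harmonic vector in $\pi \otimes \pi'$.

  \emph{The principal series case.} We have
  $\pi \otimes \pi' = \Ind_{B \times \oB}^{G \times G} (\chi \boxtimes \chi^{-1})$. The diagonal orbit of the base point in
  $B\backslash G \times \oB \backslash G$ is open and homeomorphic to $T \backslash G$. For $\phi \in C_c^\infty(T\backslash G)$
  define a function $\Phi$ on $G \times G$ by
  \begin{equation*}
    \Phi(bg, \bar b g) = \chi(b) \chi(\bar b)^{-1} \phi(g) \qquad (b \in B,\ \bar b \in \oB,\ g \in G)
  \end{equation*}
  and by zero elsewhere. It is well defined because $B \cap \oB = T$, and it is locally constant because $\phi$ has compact
  support. Thus $\phi \mapsto \Phi$ is a $G$-equivariant injection of $C_c^\infty(T\backslash G)$ into $\pi \otimes \pi'$. By
  Lemma~\ref{lm:apartment} the source contains a non-zero harmonic vector.

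  \emph{The Iwahori-spherical case.} Let $\omega \in \pi^I \otimes (\pi')^I$ be the element that corresponds under \eqref{eq:IM} to the
  identity of the finite-dimensional space $\pi^I$. Fix $s \in S$. Choose a basis $(v_j)$ of $\pi^I$ consisting of eigenvectors
  of $e_s$, with dual basis $(v_j')$, so that $\omega = \sum_j v_j \otimes v_j'$. By \eqref{eq:IM}, for each $j$ one of the two
  vectors $v_j$, $v_j'$ is fixed by $I_s$ and the other has average zero over $I_s$. Hence $v_j \otimes v_j'$ has average zero
  over $I_s$, and so does $\omega$.
\end{proof}

\subsection{The Liouville theorem}

We will use the following remark several times. If $v$ is a vector in $\pi \otimes V$ and $\Omega \subset G$ is compact, then
$\Omega v$ is a bounded subset of a finite-dimensional subspace. It therefore lies in the $\O_E$-span of a finite set.

\begin{lm}\label{lm:compact}
  Let $\Omega \subset G$ be compact and let $\Sigma_0 \subset \rho$ be finite. There is a finite set $\Sigma \subset \rho$ such that
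  $|f(g t_\lambda v)| \le m_{f,\Sigma}(\lambda)$ for all linear forms $f$ and all $g \in \Omega$, $v \in \Sigma_0$,
  $\lambda \in X_+$.
\end{lm}

\begin{proof}
  Since $G = K\oB$, we have $\Omega \subset K\Omega_1$ with $\Omega_1 = K\Omega \cap \oB$ compact. Conjugation by $t_\lambda^{-1}$
  fixes $T$ and does not expand any root subgroup of $\oU$. So the sets $t_\lambda^{-1} \Omega_1 t_\lambda$, $\lambda \in X_+$, all lie
  in one compact set $\Omega_2$, and $\Omega t_\lambda \subset K t_\lambda \Omega_2$. Any finite set $\Sigma$ whose $\O_E$-span contains
  $\Omega_2\Sigma_0$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\omega \ne 0$ be a harmonic vector in $\rho \otimes \rho'$. Write $\omega = \sum_{j=1}^d v_j \otimes v_j'$, where the $v_j$ and
  the $v_j'$ are bases of subspaces $M \subset \rho$ and $M' \subset \rho'$.

  \emph{Step 1}. We move $f$ and $f'$ so that they detect $\omega$. The common kernel of the forms $f \circ g$, $g \in G$, is a
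  proper subrepresentation of $\rho$, hence zero. So their restrictions span $M^*$. In the same way the forms $f' \circ g'$ span
  $(M')^*$. Therefore there are $g$, $g' \in G$ with
  \begin{equation*}
    c := \sum_j f(gv_j) f'(g'v_j') \ne 0.
  \end{equation*}

  \emph{Step 2}. Let $\lambda \in X_+$, and choose $R \subset I$ such that $It_\lambda I = \bigsqcup_{i \in R} i t_\lambda I$. By
  Lemma~\ref{lm:sphere} we have $\omega = \pm\sum_{i \in R} i t_\lambda \omega$. Applying $(f \circ g) \otimes (f' \circ g')$ gives
  \begin{equation*}
    c = \pm\sum_{i \in R} \sum_j f(g i t_\lambda v_j)\, f'(g' i t_\lambda v_j').
  \end{equation*}
  Apply Lemma~\ref{lm:compact} to $(gI, \{v_j\})$ and to $(g'I, \{v_j'\})$. We get finite sets $\Sigma$ and $\Sigma'$, independent of
  $\lambda$, such that each term on the right has absolute value at most $m_{f,\Sigma}(\lambda) m_{f',\Sigma'}(\lambda)$. By the
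  ultrametric inequality the same bound holds for $|c|$. It remains to replace $\Sigma$ by $c^{-1}\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
  Let $\theta$ be a Chevalley involution of $G$ over $\O$. It preserves $K$, inverts $T$, and exchanges $B$ and $\oB$. Write
  $\pi = \Ind_B^G \chi$. The map $\phi \mapsto \phi \circ \theta$ identifies the twist $\pi^\theta$ with
  $\pi' = \Ind_{\oB}^G \chi^{-1}$, which is therefore irreducible. Comparing weights shows that $V^\theta \cong V^*$. Hence
  \begin{equation}\label{eq:theta}
    \rho' \cong \rho^\theta.
  \end{equation}
  Let $f'$ be the form $f$, viewed on $\rho^\theta$, and let $\dot w_0 \in K$ represent $w_0$. We have
  $\theta(t_\lambda) = t_\lambda^{-1} = \dot w_0 t_{\lambda^*} \dot w_0^{-1}$, so
  $m_{f',\Sigma'}(\lambda) = m_{f,\dot w_0^{-1}\Sigma'}(\lambda^*)$, where $\dot w_0^{-1}$ acts through $\rho$. Now apply
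  Theorem~\ref{thm:main} and enlarge $\Sigma$ so that it contains $\dot w_0^{-1}\Sigma'$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem~\ref{thm:maximum}]
  The remark in parentheses follows from \eqref{eq:theta}. Let $\omega$, $M$ and $M'$ be as in the proof of
  Theorem~\ref{thm:main}, and let $\|\cdot\|$ be an invariant norm on $\rho'$. Let $\mathcal B$ be the $\O_E$-module of linear forms $f'$
  on $\rho'$ such that $|f'(v')| \le \|v'\|$ for all $v'$. It is stable under $G$. By the Hahn--Banach theorem its image in $(M')^*$ is a
  lattice. Hence
  \begin{equation*}
    \Lambda := \{ (1 \otimes f')(\omega) : f' \in \mathcal B\}
  \end{equation*}
  is a lattice in $M$.

  \emph{Step 1}. For $g \in G$ we have $(1 \otimes f')(g\omega) = g \cdot (1 \otimes (f' \circ g))(\omega)$. As $f'$ runs through
  $\mathcal B$ so does $f' \circ g$, and thus
  \begin{equation*}
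    g\Lambda = \{ (1 \otimes f')(g\omega) : f' \in \mathcal B\}.
  \end{equation*}
  In particular $\Lambda$ is stable under $I$. Applying $1 \otimes f'$ to the identity of Lemma~\ref{lm:sphere}, we find that
  \begin{equation}\label{eq:reproduce}
    \Lambda \subset \sum_{g \in IwI/I} g\Lambda \qquad \text{for all $w \in \Waff$.}
  \end{equation}

  \emph{Step 2}. For $y$, $z \in \Waff$ write $y \preceq z$ if $\ell(z) = \ell(y) + \ell(y^{-1}z)$. In that case
  $y \cdot I y^{-1}z I \subset IzI$. So \eqref{eq:reproduce} with $w = y^{-1}z$ shows that
  \begin{equation}\label{eq:push}
    y\Lambda \subset \O_E[I] z\Lambda \qquad \text{whenever $y \preceq z$.}
  \end{equation}
  By Lemma~\ref{lm:sector}(1) we have $t_\mu \preceq t_{\mu+\mu'}$. This proves (1).

  \emph{Step 3}. Let $\lambda$ be regular, put $t = t_\lambda$, and let $g \in G$. By Lemma~\ref{lm:sector}(2) and (3) we have
  $g \in KyI$ for some $y$ such that $y \preceq t^n$ for all large $n$. Then $g\Lambda \subset L_{n\lambda}$ by \eqref{eq:push}.
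  This proves (2).

  By the same lemma we also have $g \in Ut^{-m}yI$, for some $m \ge 0$ and some (other) $y$ such that $y \preceq t^n$ for all large $n$.
  The Iwahori decomposition gives $It^nI = (I \cap U)t^nI$. So \eqref{eq:push} yields
  \begin{equation*}
    g\Lambda \subset \O_E[U] t^{-m}\, \O_E[I \cap U] t^n \Lambda = \O_E[U] t^{n-m}\Lambda
  \end{equation*}
  for all large $n$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-direction}]
  Since $\rho$ is irreducible, the $G$-stable module $L$ spans $\rho$ over $E$.

  (1) As $\Lambda$ is finitely generated, $f$ is bounded on $\bigcup_n L_{n\lambda} = L$. Every $G$-orbit in $\rho$ lies in a scalar
  multiple of $L$.

  (2) Such a seminorm is bounded on $\Lambda$, hence on $L$ by Theorem~\ref{thm:maximum}(3). It is therefore bounded by a multiple
  of the gauge of $L$, which is a $G$-invariant seminorm.
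\end{proof}

\subsection{Vanishing at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}\textup{(1)}]
  By Borel--Harder \cite{BH} there are a totally real field $k$, a place $\mathfrak p$ with $k_{\mathfrak p} \cong F$, and a
  $k$-group that is isomorphic to $G$ over $k_{\mathfrak p}$ and compact at all real places. A $\{\mathfrak p\}$-arithmetic subgroup
  $\Gamma$ of it is a cocompact lattice in $G$. Choose a decreasing sequence of normal subgroups $\Gamma_n \subset \Gamma$, of finite
  index $N_n$, with trivial intersection. We use a subscript $\C$ for base change along $\iota$. Each embedding $\iota\sigma|_k$ is
  real, so $\Gamma$ acts on $V_\C$ through a compact group. Thus $V_\C^*$ is a unitary representation $\tau$ of $\Gamma$.

  \emph{Step 1}. We show that there is an integer $a \ge 1$ such that
  \begin{equation}\label{eq:mult}
    \dim_E \Hom_{\Gamma_n}(\pi, V^*) \ge N_n/a \qquad \text{for all large $n$.}
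  \end{equation}
  Let $f \ne 0$ vanish at infinity. For $\gamma \in \Gamma$ the series
  \begin{equation*}
    f_\gamma(v) = \sum_{\delta \in \Gamma_n} f(\gamma\delta v)
  \end{equation*}
  converges in $E$. It defines a $\Gamma_n$-invariant linear form on $\pi \otimes V$, that is, an element of
  $\Hom_{\Gamma_n}(\pi,V^*)$. Choose $v$ such that the function $\phi(\gamma) = f(\gamma v)$ on $\Gamma$ has sup norm $1$, and let $a$
  be the size of the finite set $\{\gamma : |\phi(\gamma)| = 1\}$. For large $n$ this set injects into $\Gamma/\Gamma_n$. Then the
  push-forward $\phi_n$ of $\phi$ to $\Gamma/\Gamma_n$ takes values in $\O_E$, and its reduction $\bar\phi_n$ to the residue field has
  support of size $a$.

  Among the translates of $\bar\phi_n$ choose a basis of their span. The supports of these basis elements cover $\Gamma/\Gamma_n$, so there are
  at least $N_n/a$ of them. Hence the translates of $\phi_n$ span an $E$-vector space of dimension at least $N_n/a$. As
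  $f_\gamma(\gamma' v) = \phi_n(\gamma\gamma')$, we obtain \eqref{eq:mult}.

  \emph{Step 2}. Let $R_n$ be the unitary representation of $G$ induced from $\tau|_{\Gamma_n}$. By \eqref{eq:mult} and Frobenius
  reciprocity, for large $n$ the irreducible admissible representation $\pi_\C$ occurs in $R_n$ with multiplicity at least $N_n/a$. In
  particular it is unitary. Fix a unit vector $u \in \pi_\C$ and a compact open set $\Omega \subset G$ containing $1$. Let $\psi(g)$ be
  $\overline{\langle gu,u\rangle}$ for $g \in \Omega$, and zero elsewhere. Then
  $\langle \pi_\C(\psi)u,u\rangle = \|\psi\|_2^2$, so the Hilbert--Schmidt norm of $R_n(\psi)$ satisfies
  \begin{equation*}
    \|R_n(\psi)\|_{\mathrm{HS}}^2 \ge (N_n/a)\, \|\psi\|_2^4.
  \end{equation*}

  On the other hand $R_n(\psi)$ has kernel $\sum_{\gamma \in \Gamma_n} \psi(x^{-1}\gamma y)\tau(\gamma)$. Since $\Gamma$ is cocompact,
  only finitely many of its conjugacy classes contain a $G$-conjugate of an element of $\Omega\Omega^{-1}$. For large $n$ the normal
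  subgroup $\Gamma_n$ meets none of these classes except $\{1\}$. Then at most one term of the kernel is non-zero at each $(x,y)$, and so
  \begin{equation*}
    \|R_n(\psi)\|_{\mathrm{HS}}^2 = N_n \vol(\Gamma\backslash G) \dim V \cdot \|\psi\|_2^2.
  \end{equation*}
  Comparing the two formulas gives
  \begin{equation*}
    \int_\Omega |\langle gu,u\rangle|^2\, dg \le a \vol(\Gamma\backslash G)\dim V.
  \end{equation*}
  The right-hand side does not depend on $\Omega$, so $\pi_\C$ is square-integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}\textup{(2)}]
  If $V$ is trivial, apply Theorem~\ref{thm:main} to the pair $(\St,1)$. The function $m_{f',\Sigma'}$ is constant, so no
  non-zero form on $\St$ vanishes at infinity.

  Now let $V$ be non-trivial. Let $\nu_\sigma$ be the highest weight of $V_\sigma$, and put
  $\nu = \prod_\sigma \sigma \circ \nu_\sigma : T \to E^\times$. Let $l$ be a non-zero linear form on $V$ with
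  $l(\bar b v) = \nu(\bar b) l(v)$ for $\bar b \in \oB$. We use the description
  \begin{equation*}
    \St = \Ind_{\oB}^G 1 \Big/ \sum_\alpha \Ind_{\overline P_\alpha}^G 1,
  \end{equation*}
  where $\alpha$ runs through the simple roots and $\overline P_\alpha$ is generated by $\oB$ and the root subgroup $U_\alpha$. Every
  element of $\St$ is represented by a function supported on $\oB U_c$ for some compact set $U_c \subset U$ \cite{BorelSerre}. Consider
  the $G$-equivariant map
  \begin{equation*}
    j : (\Ind_{\oB}^G 1) \otimes V \to C(G,E), \qquad j(\phi \otimes v)(g) = \phi(g)\, l(gv),
  \end{equation*}
  where $G$ acts on the target by right translation.

  \emph{Step 1}. We construct the linear form. For each simple root choose $1 \ne x_\alpha \in U_\alpha$, and let $\Delta \subset U$
  be the group generated by the $x_\alpha$. It is finitely generated, torsion-free and nilpotent, so $E[\Delta]$ is a noetherian domain. In such a
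  ring finitely many non-zero right ideals have non-zero intersection. Hence there is a non-zero element
  \begin{equation*}
    \sum_u c_u [u] \in \bigcap_\alpha\, ([x_\alpha]-1)^{\dim V} E[\Delta].
  \end{equation*}
  Put $f(\xi) = \sum_u c_u\, j(\xi)(u)$. If $\phi \in \Ind_{\overline P_\alpha}^G 1$, then
  $j(\phi \otimes v)(x_\alpha^m g) = \phi(g)\, l(x_\alpha^m g v)$ for all $m$ and $g$. As $x_\alpha$ acts unipotently on $V$, it follows
  that $f(\phi \otimes v) = 0$. So $f$ factors through $\St \otimes V$.

  The elements $u$ with $c_u \ne 0$ have distinct images in $\oB\backslash G$. Take $\phi$ that is non-zero at exactly one of them, say
  $u$, and take $v$ with $l(uv) \ne 0$. Then $f(\phi \otimes v) \ne 0$.

  \emph{Step 2}. Let $\phi$ be supported on $\oB U_c$, let $v \in V$, and let $t = t_\lambda$ with $\lambda \in X_+$. For $u \in U$ we have
  \begin{equation*}
    j(\phi \otimes v)(ut) = \nu(t)\, \phi(t^{-1}ut)\, l(t^{-1}ut \cdot v).
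  \end{equation*}
  The sets $tU_ct^{-1}$ all lie in one compact set $U_c' \subset U$. So the function $t \cdot j(\phi \otimes v)$ is supported on $\oB U_c'$,
  transforms under $\oB$ by $\nu$, and is $O(|\nu(t)|)$ on $U_c'$. It is therefore $O(|\nu(t)|)$ on any given compact subset of $G$,
  uniformly in $\lambda$. Hence $f(kt(\phi \otimes v)) = O(|\nu(t)|)$, uniformly in $k \in K$.

  For $\xi \in \St \otimes V$, the orbit $K\xi$ lies in the $\O_E$-span of finitely many such vectors $\phi \otimes v$. We conclude that
  \begin{equation}\label{eq:decay}
    |f(g\xi)| \le C_\xi\, |\nu(t_\lambda)| \qquad \text{for all $g \in Kt_\lambda K$ and $\lambda \in X_+$.}
  \end{equation}
  Finally, $|\nu(t_\lambda)| = |\varpi|^{\sum_\sigma \langle \nu_\sigma,\lambda\rangle}$. The weight $\sum_\sigma \nu_\sigma$ is dominant
  and non-zero. As the root system is irreducible, it is a combination of all the simple roots with strictly positive coefficients. So
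  $|\nu(t_\lambda)| \to 0$ as $\lambda \to \infty$ in $X_+$, and the Cartan decomposition completes the proof.
\end{proof}

\begin{rk}
  The operator norm of $t_\lambda$ on $V^*$ is comparable to $|\nu(t_\lambda)|^{-1}$. So by \eqref{eq:decay}, for the pair $(\St,1)$ and
  the form $f$ just constructed, the product in Theorem~\ref{thm:main} is also bounded above. Thus that theorem is sharp for this pair in every
  non-trivial weight, and the rate of decay in \eqref{eq:decay} cannot be improved.
\end{rk}

\section{Buildings arguments}\label{sec:buildings}

Let $A$ be the apartment of $T$ in the building of $G$, and let $x_0 \in A$ be the vertex fixed by $K$. Let $\sect \subset A$ be the
open sector with apex $x_0$ that contains $t_\lambda x_0$ for all regular $\lambda \in X_+$. Let $C_0$ be the chamber of $\sect$ with vertex
$x_0$, and let $I$ be its stabiliser.

Since $G$ is simply connected, $(G,I,N_G(T),S)$ is a Tits system with Weyl group $\Waff$ \cite{IM}. The chambers of the building are
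indexed by $G/I$ and those of $A$ by $\Waff$. The chambers $gkC_0$, $k \in I_s/I$, are precisely those that contain the panel
of $gC_0$ of type $s$.

\begin{lm}\label{lm:sphere}
  If $\omega$ is a harmonic vector and $w \in \Waff$, then
  \begin{equation*}
    \sum_{g \in IwI/I} g\omega = (-1)^{\ell(w)}\omega.
  \end{equation*}
\end{lm}

\begin{proof}
  For $w \in S$ this is the definition, since $I_w = I \sqcup IwI$. In general let $w = s_1 \cdots s_l$ be a reduced expression. As $g_i$
  runs through representatives of $Is_iI/I$, the products $g_1 \cdots g_l$ run through representatives of $IwI/I$. Now sum
  over $g_l$, then over $g_{l-1}$, and so on.
\end{proof}

\begin{lm}\label{lm:apartment}
  The representation $C_c^\infty(T\backslash G)$ contains a non-zero harmonic vector.
\end{lm}

\begin{proof}
  Define a function $\varepsilon$ on chambers by $\varepsilon(wC_0) = (-1)^{\ell(w)}$ for $w \in \Waff$, and $\varepsilon(C) = 0$ if
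  $C \not\subset A$. Put $\omega(g) = \varepsilon(gC_0)$. This function is non-zero and right $I$-invariant. The sign $(-1)^{\ell(w)}$ is the
  determinant of the linear part of $w$, and $T$ acts on $A$ by translations, so $\omega$ is left $T$-invariant. Its support
  $N_G(T)I$ is compact modulo $T$.

  The number $\sum_{k \in I_s/I} \omega(gk)$ is the sum of $\varepsilon$ over all chambers containing a certain panel. If the panel is not
  in $A$, every term is zero. If it is in $A$, exactly two of these chambers lie in $A$. They differ by a reflection, so their
  contributions cancel.
\end{proof}

Let $Y = \{ y \in \Waff : yC_0 \subset \sect\}$, and recall that $y \preceq z$ means $\ell(z) = \ell(y) + \ell(y^{-1}z)$.

\begin{lm}\label{lm:sector}
  Let $\lambda \in X_+$ be regular.
  \begin{enumerate}
  \item We have $t_\mu \preceq t_{\mu+\mu'}$ for all $\mu$, $\mu' \in X_+$.
  \item If $y \in Y$, then $y \preceq t_\lambda^n$ for all large $n$.
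  \item We have $G = KYI = \bigcup_{m \ge 0} U t_\lambda^{-m} Y I$.
  \end{enumerate}
\end{lm}

\begin{proof}
  Let $\mathcal N(y)$ be the set of walls that separate $C_0$ from $yC_0$. Then $\ell(y) = |\mathcal N(y)|$, and $\ell(y^{-1}z)$ is the size
  of the symmetric difference of $\mathcal N(y)$ and $\mathcal N(z)$. So $y \preceq z$ if and only if
  $\mathcal N(y) \subset \mathcal N(z)$.

  For a positive root $\alpha$ let $a_\alpha$ be the affine function on $A$ with $a_\alpha(t_\mu x_0) = \langle \alpha,\mu\rangle$ for all
  $\mu \in X_+$. The walls are the sets $\{a_\alpha = m\}$ with $m \in \Z$. Each $a_\alpha$ is positive on $\sect$ and less than $1$ on $C_0$.
  Hence for $y \in Y$ the finite set $\mathcal N(y)$ consists of walls with $m \ge 1$, while
  \begin{equation*}
    \mathcal N(t_\mu) = \big\{ \{a_\alpha = m\} : \alpha > 0,\ 1 \le m \le \langle \alpha,\mu\rangle \big\} \qquad (\mu \in X_+).
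  \end{equation*}
  This gives (1) and (2).

  For (3) we use the decompositions $G = I\Waff I = U\Waff I$. Every chamber of $A$ can be moved into $\sect$ by an element of $W$, and $W$ has
  representatives in $K$. Every chamber of $A$ can also be moved into $\sect$ by a large power of $t_\lambda$. These two facts give the two equalities.
\end{proof}

\end{document}
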